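\documentclass[a4paper,final]{scrartcl}

\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tm}[1]{\langle #1 \rangle}

\begin{document}

\title{Lexicographically Smallest Multilinear Words and Latyshev's Finiteness Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \noindent
  {\sffamily\normalsize\bfseries{Abstract.}} \
  Modulo the polynomial identities of an associative algebra, the multilinear words that are not linear combinations of lexicographically smaller ones form a basis of the multilinear polynomials.
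  All other multilinear words arise from certain minimal ones, called \emph{obstructions}, by order-preserving substitutions and by adding letters at the ends.
  Latyshev asked whether the number of obstructions is always finite, that is, whether the multilinear identities of every algebra have a finite Gr\"obner basis.
  We prove that the answer is negative over every field.
  There is a unital algebra of dimension $140$ that has, for every $m \ge 2$, an obstruction of length between $m$ and $8m+64$.
  The proof turns an exchange argument for products of matrix units into a family of identities for $2 \times 2$ matrices.
\end{abstract}

\section{Introduction}

Computing modulo the polynomial identities of an algebra starts with a choice of normal forms.
The usual choice is to order the words lexicographically and to discard those that are linear combinations of smaller ones.
The discarded words are called \emph{reducible}.
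Among multilinear words, reducibility is inherited in two ways:
\begin{enumerate}
  \item A word that has a reducible factor is reducible.
  \item Substituting words for the variables of a reducible word, in a way that respects the order of the variables, gives a reducible word.
\end{enumerate}
A reducible word that does not come from a shorter one in either way is an \emph{obstruction}.
The obstructions determine the multilinear normal forms, and they are the leading words of a minimal Gr\"obner basis of the multilinear identities.
The most familiar example is $x_n \cdots x_2 x_1$, which underlies Shirshov's height theorem~\cite{Shirshov57} and Latyshev's proof of Regev's theorem~\cite{Latyshev72}.

Latyshev~\cite{Latyshev08} asked whether every T-ideal, that is, the ideal of identities of any algebra, has only finitely many obstructions.
The problem is restated by Belov and Kharitonov~\cite{BelovK12} and in Kharitonov's survey~\cite{Kharitonov14}.
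It is a strong form of Specht's finite basis problem.
Kemer~\cite{Kemer87} solved Specht's problem positively in characteristic zero, while Belov, Grishin and Shchigolev~\cite{Belov99,Grishin99,Shchigolev99} found counterexamples in positive characteristic.
Their identities are not multilinear, and a positive answer to Latyshev's question would give the finite basis property for multilinear identities in all characteristics~\cite{BelovK12}.
Latyshev obtained a positive answer for T-ideals that contain a product of commutators $[x_1,y_1] \cdots [x_r,y_r]$ or the commutator $[[x,y],z]$.
For the latter identity, Drensky and La Scala~\cite{DrenskyL06} computed a finite basis of a related kind that also covers words with repeated variables.
As far as we are aware, the general question has remained open over every field.

We show that the answer is negative over every field, even for a unital algebra of dimension $140$.
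The example does not decide the finite basis problem for multilinear identities in positive characteristic.
We also do not know whether the full matrix algebras have finitely many obstructions.

Our method has a parallel in the work of Fleischer and Shallit~\cite{FleischerS20} on the smallest words of each length in a regular language.
They derive the global shape of such a word from the fact that it has to withstand every exchange of factors that the automaton permits, for instance the exchange of two loops through a common state.
We consider exchanges in the automaton with two states whose transitions are the $2 \times 2$ matrix units.
Each exchange that a smallest word withstands certifies that two of its letters are read in different states.
An odd cycle of such certificates is contradictory, however long it is, and deleting a single letter breaks the cycle.

Two things have to be added to this idea.
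First, reducibility is about linear combinations rather than single runs, so Section~\ref{sec:exchange} develops a linear version of the exchange argument.
Second, a long odd cycle without a short one calls for a letter that can be exchanged at the beginning and at the end of a word, but not in the middle.
In Section~\ref{sec:obstructions}, we obtain such a letter from three nilpotent elements whose product survives cyclic permutations and vanishes under the others.

Several standard tools are used along the way.
Reading products of matrix units as walks goes back at least to Swan~\cite{Swan63}.
The basic trace identity is due to Razmyslov and Procesi~\cite{Razmyslov74,Procesi76}, and the absorption of traces by ordinary polynomials is Razmyslov's technique.
Identities of the semisimple part are used to force substitutions from the radical, as in Kemer's theory.
Finally, our words are built on the increasing oscillation, a well-known source of infinite antichains of permutations~\cite{AtkinsonMR02}.

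\section{Preliminaries}

Background on polynomial identities can be found in~\cite{GiambrunoZ05}.
Throughout, $\F$ is an arbitrary field, algebras are associative algebras over $\F$, and $[x,y] = xy - yx$.

\paragraph{Words and Obstructions.}
Variables, also called letters, are linearly ordered.
Identities are closed under renaming, so only the relative order of finitely many variables ever matters, and we specify this order when we introduce them.
All words are \emph{multilinear}: no variable occurs twice.
Two words on the same set of variables are \emph{arrangements} of each other, and they are compared lexicographically.
A \emph{multilinear polynomial} is a linear combination of arrangements of one word.
Its \emph{leading word} is the largest arrangement with a nonzero coefficient.
The leading word of a product of multilinear polynomials in disjoint variables is the concatenation of their leading words.

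Fix an algebra $A$.
A word is \emph{reducible} if it is the leading word of a multilinear identity of $A$, and \emph{irreducible} otherwise.
An \emph{isotone substitution} $\varphi$ replaces the variables of a word by nonempty words on pairwise disjoint sets of variables, such that $x < y$ implies that $\varphi(x)$ starts with a smaller letter than $\varphi(y)$.
These are exactly the substitutions of this kind that preserve the order of arrangements.
An \emph{obstruction} is a reducible word that has no reducible proper factor and is not the image of a shorter reducible word under an isotone substitution.
Obstructions that differ by an order-preserving renaming are identified.

It is convenient to express this definition in terms of subsequences, which need not be contiguous.

\begin{lemma}
  A word that has a reducible subsequence is reducible.
  A reducible word that has no reducible proper subsequence is an obstruction.
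  \label{lem:subsequence}
\end{lemma}
\begin{proof}
  Let $v = x_1 \cdots x_r$ be a subsequence of $w$.
  Write $w = w_0 \, \varphi(x_1) \cdots \varphi(x_r)$, where the factor $\varphi(x_i)$ starts with $x_i$.
  Then $\varphi$ is isotone.
  If $v$ is the leading word of an identity $f$, then $w$ is the leading word of the identity $w_0 \, \varphi(f)$.

  For the second claim, note that a proper factor is a proper subsequence.
  Moreover, if $w = \varphi(v)$ for an isotone $\varphi$ and a shorter reducible word $v$, then the first letters of the words $\varphi(x)$ form a proper subsequence of $w$.
  This subsequence is an order-preserving renaming of $v$, so it is reducible.
\end{proof}

\paragraph{Matrices and Trace Monomials.}
We write $M_2$ for the algebra of $2 \times 2$ matrices over $\F$.
Rows and columns are indexed by the \emph{states} $0$ and $1$, and the matrix unit $e_{ij}$ is viewed as a transition from $i$ to $j$.
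The standard polynomial
\begin{equation*}
  \St_4(d_1,d_2,d_3,d_4) = \sum_{\tau \in S_4} \sgn(\tau) \, d_{\tau(1)} d_{\tau(2)} d_{\tau(3)} d_{\tau(4)}
\end{equation*}
is an identity of $M_2$ by the Amitsur--Levitzki theorem~\cite{AmitsurL50}.
We also use the linearized Cayley--Hamilton theorem, which states that all $x, y \in M_2$ satisfy
\begin{equation}
  xy + yx = \tr(x) \, y + \tr(y) \, x + \big(\tr(xy) - \tr(x)\tr(y)\big) \cdot 1.
  \label{eq:ch}
\end{equation}

Let $V$ be a finite set of variables and let $*$ be an additional symbol.
A \emph{configuration} is a permutation $\sigma$ of $V \cup \{*\}$, where $\sigma(x)$ is thought of as the successor of $x$.
If $({*} \ x_1 \ \cdots \ x_r)$ is the cycle of $\sigma$ that contains $*$, then the word $x_1 \cdots x_r$ is the \emph{spine} of $\sigma$.
The \emph{trace monomial} $\tm{\sigma}$ is the product of the spine and of one factor $\tr(z_1 \cdots z_s)$ for every other cycle $(z_1 \ \cdots \ z_s)$.
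It defines a multilinear function on $M_2$ with values in $M_2$.
Permutations are composed from right to left, so the successor of $x$ in $\tau\sigma$ is $\tau(\sigma(x))$.

\section{The Exchange Argument for $M_2$}
\label{sec:exchange}

In this section, we construct a family of identities of $M_2$ in which both the beginning of every word and the order of three distinguished variables are under control.
We proceed through a few lemmas.
The first one is the linear form of the fact that, among three letters, two are read in the same state and can therefore be exchanged.

\begin{lemma}
  Let $\sigma$ be a configuration whose spine starts with $vx$, where $v$ is a word and $x$ is a letter.
  Let $x'$ and $x''$ be distinct variables of $V$ that do not occur in $vx$.
  Then, on $M_2$, the difference $\tm{\sigma} - \tm{(x' \, x'')\sigma}$ is a linear combination of trace monomials whose spines start with $vx'$ or $vx''$.
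  \label{lem:exchange}
\end{lemma}
\begin{proof}
  Substitute matrices for the variables and for $*$.
  For every permutation $\tau$ of $\{x, x', x''\}$, expanding the traces gives
  \begin{equation*}
    \tr\big({*} \cdot \tm{\tau\sigma}\big) = \sum_{\gamma} \ \prod_{z \in V \cup \{*\}} z_{\gamma(z), \, \gamma(\tau\sigma(z))},
  \end{equation*}
  where $\gamma$ ranges over all maps from $V \cup \{*\}$ to the set of states.
  For a fixed $\gamma$, two of the letters $x, x', x''$ have the same state.
  If $\tau_0$ is the transposition of these two letters, then $\tau$ and $\tau_0\tau$ give the same product and have opposite signs.
  Since the matrix $*$ is arbitrary, it follows that $\sum_\tau \sgn(\tau) \tm{\tau\sigma} = 0$.

  The permutation $\tau$ fixes all letters of $v$, so the spine of $\tau\sigma$ starts with $v \, \tau(x)$.
  The two permutations that fix $x$ contribute $\tm{\sigma} - \tm{(x' \, x'')\sigma}$, and the other four contribute trace monomials of the required form.
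\end{proof}

We now define the word to which this lemma is applied.
Fix $m \ge 2$ and let
\begin{equation*}
  \pi = y_1 \; t_1 s_1 \; t_2 s_2 \cdots t_m s_m \; y_2 \; s_{m+1} \; y_3.
\end{equation*}
The variables $y_1, y_2, y_3$ are called \emph{marks}, and we also write $t_0$ for $y_1$.
The order is
\beg{equation}
  y_3 < s_1 < t_0 < s_2 < t_1 < \dots < s_m < t_{m-1} < y_2 < s_{m+1} < t_m.
  \label{eq:order}
\end{equation}
For example, if $m = 3$, the ranks of the letters of $\pi$ are $3, 5, 2, 7, 4, 10, 6, 8, 9, 1$.

A \emph{branch} is a word obtained from a prefix of $\pi$ by replacing its last letter in one of the following ways:
\begin{enumerate}[label=(\roman*)]
  \item $y_1$ is replaced by $s_1$ or by $y_3$,
  \item $t_i$ is replaced by $s_i$ or by $s_{i+1}$, where $1 \le i \le m$, or
  \item $s_{m+1}$ is replaced by $y_3$.
\end{enumerate}
In each case, the new letter is smaller than the one it replaces.
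We call $y_1y_2y_3$, $y_2y_3y_1$ and $y_3y_1y_2$ the \emph{cyclic orders} of the marks.
The marks that occur in a branch spell the empty word, $y_3$, $y_1$ or $y_1y_2y_3$, and each of these is a prefix of a cyclic order.

The next lemma carries an exchange from one end of $\pi$ to the other.

\begin{lemma}
  On $M_2$, the word $\pi$ is a linear combination of trace monomials whose spines start with a branch.
  \label{lem:propagate}
\end{lemma}
\begin{proof}
  Write $\equiv$ for congruence modulo the span of these trace monomials.
  For $0 \le i \le m$, let $\mathcal{C}_i$ be the set of configurations whose spine starts with the prefix of $\pi$ that ends in $t_i$.
  We show by induction on $i$ that
  \begin{equation}
    \tm{\sigma} \equiv \tm{(y_3 \, s_{i+1})\sigma} \qquad \text{for all $\sigma \in \mathcal{C}_i$}.
    \label{eq:claim}
  \end{equation}
  For $i = 0$, this is Lemma~\ref{lem:exchange} with $v$ empty, $x = y_1$, $x' = y_3$ and $x'' = s_1$.

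  Now let $i \ge 1$.
  The letters $s_i$, $s_{i+1}$ and $y_3$ come after $t_i$ in $\pi$, so multiplying on the left by a permutation of these three letters maps $\mathcal{C}_i$ to itself.
  For $\sigma \in \mathcal{C}_i$, we have $\tm{\sigma} \equiv \tm{(s_i \, s_{i+1})\sigma}$ by Lemma~\ref{lem:exchange} with $x = t_i$.
  Since $\mathcal{C}_i \subseteq \mathcal{C}_{i-1}$, we also have $\tm{\sigma} \equiv \tm{(y_3 \, s_i)\sigma}$ by induction.
  Now~\eqref{eq:claim} follows from
  \begin{equation*}
    (y_3 \, s_{i+1}) = (s_i \, s_{i+1}) (y_3 \, s_i) (s_i \, s_{i+1}).
  \end{equation*}

  Finally, apply~\eqref{eq:claim} with $i = m$ to the configuration $\sigma$ whose spine is $\pi$.
  In $(y_3 \, s_{m+1})\sigma$, the spine agrees with $\pi$ up to $y_2$ and continues with $y_3$.
  It therefore starts with a branch of type~(iii), and $\pi \equiv 0$.
\end{proof}

\begin{remark}
  For a single run of matrix units, Lemma~\ref{lem:propagate} has a simple explanation.
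  The pairs of letters named in (i)--(iii) are the edges of the cycle
  \begin{equation*}
    y_3, \ t_0, \ s_1, \ t_1, \ s_2, \ \dots, \ t_m, \ s_{m+1}, \ y_3,
  \end{equation*}
  whose length $2m+3$ is odd.
  Some pair must be read in the same state, so the run can be diverted into a branch.
\end{remark}

The trace monomials in Lemma~\ref{lem:propagate} have two defects: they contain traces, and they may contain the marks in any order.
We repair both by appending a suffix.
Let
\begin{equation*}
  C = [[b,a],c] \qquad \text{and} \qquad C(u) = \big[u[b,a] + [b,a]u, \; c\big].
\end{equation*}
Since $[b,a]$ has trace zero and scalars commute with $c$, equation~\eqref{eq:ch} shows that
\begin{equation}
  C(u) = \tr(u) \, C \qquad \text{on $M_2$}.
  \label{eq:absorb}
\end{equation}
We also put $\delta(p,q,r) = \tr(p[r,q])$ and $D = C(p[r,q])$, so that $D = \delta(p,q,r) \, C$ on $M_2$.
The variables are ordered by $a < p < q < c < b < r$.
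The leading word of $C$ is then $bac$, and the leading word of $D$ is $baprqc$.
Both can be split into two increasing subsequences, namely $b, ac$ and $br, apqc$.

The suffix is
\begin{equation*}
  K = D_1 D_2 D_3 \, C_1 \cdots C_{2m+4},
\end{equation*}
where the $D_j$ and $C_j$ are copies of $D$ and $C$ in new, pairwise disjoint sets of variables.
The variables of each factor are ordered as above.
They are larger than all letters of $\pi$ and all variables of the preceding factors.
Hence the leading word $\kappa$ of $K$ can also be split into two increasing subsequences.
Its length is $6m + 30$.

\begin{lemma}
  Let $h$ be a trace monomial in some of the variables of $\pi$, and prescribe an order for the marks that occur in $h$.
  Then, on $M_2$, the product $hK$ equals a multilinear polynomial in the variables of $h$ and $K$ in which every word contains these marks in the prescribed order.
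  \label{lem:move}
\end{lemma}
\begin{proof}
  The form $\delta$ is alternating, and it vanishes when one of its arguments is a scalar matrix.
  For $y, p, q, r \in M_2$, put $\lambda_1 = \delta(y,q,r)$, $\lambda_2 = \delta(p,y,r)$ and $\lambda_3 = \delta(p,q,y)$.
  The expression
  \begin{equation*}
    \delta(p,q,r) \, y - \lambda_1 p - \lambda_2 q - \lambda_3 r
  \end{equation*}
  induces an alternating map of four arguments from the three-dimensional space $M_2 / \F \cdot 1$ to itself.
  Such a map is zero, so the expression is a scalar matrix $\lambda_0 \cdot 1$.
  Thus
  \begin{equation}
    \delta(p,q,r) \, y = \lambda_0 \cdot 1 + \lambda_1 p + \lambda_2 q + \lambda_3 r.
    \label{eq:cramer}
  \end{equation}
  By~\eqref{eq:absorb}, each of the products $\lambda_i C$ is given by an ordinary polynomial:
  \begin{gather*}
    \lambda_1 C = C(y[r,q]), \qquad \lambda_2 C = C(p[r,y]), \qquad \lambda_3 C = C(p[y,q]), \\
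    \lambda_0 C = y \, C(p[r,q]) - p \, C(y[r,q]) - q \, C(p[r,y]) - r \, C(p[y,q]).
  \end{gather*}

  Assign distinct factors $D_j$ to the marks of $h$, following the prescribed order.
  Suppose that the mark $y$ is assigned to the factor $D = \delta(p,q,r) \, C$.
  As $h$ is linear in $y$, we can move the scalar $\delta(p,q,r)$ to $y$, expand by~\eqref{eq:cramer}, and move each scalar $\lambda_i$ back to $C$.
  This gives four terms, in which $y$ is replaced in $h$ by $1$, $p$, $q$ or $r$, and $D$ is replaced by the corresponding polynomial for $\lambda_i C$.
  Every term is still multilinear, and $y$ now occurs in the place of $D$.

  After treating all marks in this way, they occur in the prescribed order and outside of all traces.
  Each term has at most $2m+4$ trace factors, because this is the length of $\pi$.
  A factor $\tr(1)$ is a constant.
  We remove every other factor $\tr(u)$ by choosing a separate $C_j$ for it and replacing $\tr(u) \, C_j$ by $C_j(u)$.
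\end{proof}

The last two lemmas together give the identities we are looking for.

\begin{theorem}
  The algebra $M_2$ satisfies a multilinear identity
  \begin{equation*}
    G = \pi K - \sum_{v} v \, g_v,
  \end{equation*}
  where $v$ ranges over the branches and the $g_v$ are ordinary polynomials, such that every word of $G$ contains the marks in a cyclic order.
  \label{thm:identity}
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:propagate}, on $M_2$ the polynomial $\pi K$ is a linear combination of terms $vhK$, where $v$ is a branch and $h$ is a trace monomial in the remaining letters of $\pi$.
  The marks of $v$ form a prefix of a cyclic order.
  Apply Lemma~\ref{lem:move} to $hK$, prescribing the rest of this cyclic order.
\end{proof}

\section{The Number of Obstructions}
\label{sec:obstructions}

The identity in Theorem~\ref{thm:identity} shows that $\pi\kappa$ is reducible for $M_2$, but this may already be due to short subsequences.
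We now pass to an algebra in which the marks can only be rearranged cyclically.
The argument has two parts.
First, we show that the identity survives when the marks are replaced by suitable polynomials.
Then we show that its leading word becomes irreducible when any one of the letters $t_1, \dots, t_m$ is deleted.

Consider the directed graph with vertices $o, 1, 2, 3$ that has, for each $k \in \{1,2,3\}$, an arrow $\alpha_k$ from $o$ to $k$ and an arrow $\beta_k$ from $k$ to $o$.
Paths are composed from left to right, and $\varepsilon_v$ denotes the path of length zero at the vertex $v$.
Let $\ell_k = \alpha_k \beta_k$.
We define $B$ to be the quotient of the path algebra in which
\begin{equation*}
  \ell_1 \ell_2 \ell_3 = \ell_2 \ell_3 \ell_1 = \ell_3 \ell_1 \ell_2
\end{equation*}
and in which every path that is not a subpath of one of these three is zero.
Their common value is denoted by $\omega$.
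The paths that are set to zero, together with the differences of the three displayed paths, span an ideal.
Therefore $B$ has a basis consisting of the four paths $\varepsilon_v$, six paths of each length from $1$ to $5$, and $\omega$.
The algebra of this section is
\begin{equation*}
  A = M_2 \otimes B.
\end{equation*}
It is unital and has dimension $4 \cdot 35 = 140$.
It is graded by path length, with components in degrees $0$ to $6$, and its component of degree $0$ is a direct sum of four copies of $M_2$.
From now on, reducibility refers to $A$.

Next, we define the polynomial that takes the place of a mark.
Let $C'$ be a copy of $C$ in the variables $a', b', c'$, and put
\begin{equation*}
  H = C(u) \, C' - C \, C'(u) \qquad \text{and} \qquad Z = H \cdot \St_4(d_1,d_2,d_3,d_4).
\end{equation*}
By~\eqref{eq:absorb}, the polynomial $H$ is an identity of $M_2$.
The eleven variables of $Z$ are ordered by
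\begin{equation*}
  a < c < b < a' < c' < b' < d_1 < d_2 < d_3 < d_4 < u.
\end{equation*}
The words of $H$ that start with $u$ are those of $u[b,a]c \, C'$, so the leading word of $Z$ is
\begin{equation*}
  \zeta = u \; b a c \; b' a' c' \; d_4 d_3 d_2 d_1.
\end{equation*}
Let $Z_1, Z_2, Z_3$ be copies of $Z$ in new, pairwise disjoint sets of variables, with leading words $\zeta_1, \zeta_2, \zeta_3$.
In the order~\eqref{eq:order}, we replace $y_k$ by the variables of $Z_k$, which thus form an interval.
Let $w_m$ be the word obtained from $\pi\kappa$ by replacing each $y_k$ with $\zeta_k$.
Its length is $(2m+4) + 30 + (6m+30) = 8m+64$.

The following lemma transfers identities from $M_2$ to $A$.

\begin{lemma}
  Let $G$ be a multilinear identity of $M_2$ in which every word contains the marks in a cyclic order.
  Then substituting $Z_1, Z_2, Z_3$ for $y_1, y_2, y_3$ in $G$ gives an identity of $A$.
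  \label{lem:transfer}
\end{lemma}
\begin{proof}
  Fix an evaluation of the variables in $A$.
  Both $H$ and $\St_4$ vanish on the component of degree $0$, so their values lie in positive degree.
  Hence the values of $Z_1$, $Z_2$ and $Z_3$ have no components of degree less than $2$.
  Let $Y_j^{k} \in M_2$ be the coefficient of $\ell_k$ in the value of $Z_j$.
  For a variable $x$ of $G$ that is not a mark, let $\bar{x} \in M_2$ be the coefficient of $\varepsilon_o$ in the value of $x$.

  Consider a word of $G$ and expand its value.
  A nonzero term has degree at least $6$, so its path is one of the three paths equal to $\omega$.
  Each $Z_j$ then contributes exactly two arrows, and these form some $\ell_{k_j}$.
  Every other variable contributes $\varepsilon_o$.
  Since the marks occur in a cyclic order, the product of the three paths $\ell_{k_j}$ is $\omega$ if $(k_1,k_2,k_3)$ is a rotation of $(1,2,3)$, and it is zero otherwise.
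  This condition is the same for all words of $G$.
  The value in question is therefore
  \begin{equation*}
    \sum_{(k_1,k_2,k_3)} G\big(Y_1^{k_1}, Y_2^{k_2}, Y_3^{k_3}; \, \bar{x}\big) \otimes \omega,
  \end{equation*}
  where the sum is over the three rotations and $\bar{x}$ stands for the values of all remaining variables.
  Every summand is zero because $G$ is an identity of $M_2$.
\end{proof}

This completes the preparation for the first part of the argument.

\begin{theorem}
  For every $m \ge 2$, the word $w_m$ is reducible.
  \label{thm:reducible}
\end{theorem}
\begin{proof}
  Substitute $Z_1, Z_2, Z_3$ for the marks in the identity of Theorem~\ref{thm:identity}.
  By Lemma~\ref{lem:transfer}, the result is an identity of $A$.
  The image of $\pi K$ has the leading word $w_m$, so it suffices to show that the image of each $v \, g_v$ contains only smaller words.

  Write $v = v'x'$, where $v'x$ is a prefix of $\pi$ and $x' < x$.
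  The leading word of the image of $v'$ is a prefix of $w_m$.
  A word in the image of $v \, g_v$ starts with an arrangement of this prefix that is either smaller than it or equal to it.
  In the first case, we are done.
  In the second case, the next letter belongs to the image of $x'$, while the next letter of $w_m$ belongs to the image of $x$.
  The marks were replaced by intervals, so the former letter is smaller than the latter.
\end{proof}

For the second part, we exhibit a run of matrix units whose smallest arrangement is the given word.

\begin{theorem}
  Let $m \ge 2$ and $1 \le j \le m$.
  Then the word obtained from $w_m$ by deleting $t_j$ is irreducible.
  \label{thm:irreducible}
\end{theorem}
\begin{proof}
  Let $w$ be this word, and let $\rho$ be the word obtained from $\pi\kappa$ by deleting $t_j$.
  We assign a state to each letter of $\rho$.
  For the letters of $\pi$, listed in the order in which they occur, the assignment is
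  \begin{align*}
    \text{state $0$:} \qquad & y_1, \ t_1, \dots, t_{j-1}, \ s_{j+1}, \dots, s_m, \ y_2, \ s_{m+1}, \\
    \text{state $1$:} \qquad & s_1, \dots, s_j, \ t_{j+1}, \dots, t_m, \ y_3.
  \end{align*}
  By~\eqref{eq:order}, the first list is increasing, and so is the second list without $y_3$.
  We split $\kappa$ into two increasing subsequences and give state $0$ to one of them and state $1$ to the other.
  Since the letters of $\kappa$ are larger than those of $\pi$, the following hold:
  \begin{enumerate}[label=(\alph*)]
    \item\label{enum:increasing} if two letters of $\rho$ have the same state and the later one is smaller, then the later one is $y_3$, and
    \item\label{enum:between} every letter of state $1$ that precedes $y_3$ lies between $y_1$ and $y_2$ in $\rho$.
  \end{enumerate}

  We now evaluate the letters of $w$ in $A$.
  Consider a letter of $\rho$ with state $i$, and let $i'$ be the state of the next letter, or $0$ if there is none.
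  If the letter is not a mark, we map it to $e_{ii'} \otimes \varepsilon_o$.
  If it is the mark $y_k$, we map the variables of $Z_k$ as follows:
  \begin{align*}
    u & \mapsto e_{i1} \otimes \alpha_k, &
    a, a', d_2 & \mapsto e_{00} \otimes \varepsilon_k, &
    b, b', d_3 & \mapsto e_{10} \otimes \varepsilon_k, \\
    d_1 & \mapsto e_{0i'} \otimes \beta_k, &
    c, c' & \mapsto e_{01} \otimes \varepsilon_k, &
    d_4 & \mapsto e_{11} \otimes \varepsilon_k.
  \end{align*}
  The word $\zeta_k$ then has the value $e_{ii'} \otimes \ell_k$, and $w$ has the value $e_{00} \otimes \omega$.
  It suffices to prove that the coefficient of $e_{00} \otimes \omega$ is zero in the value of every smaller arrangement of $w$, because then no multilinear identity can have the leading word $w$.

  Suppose that a smaller arrangement $w'$ has a nonzero coefficient.
  Then its matrix units multiply to $e_{00}$, and its paths multiply to $\omega$.
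  In particular, each vertex $k \ne o$ is visited exactly once.
  So the variables of $Z_k$ are consecutive in $w'$, starting with $u$ and ending with $d_1$.
  At the first position where the two words differ, let $x$ be the letter of $w$ and let $x'$ be the letter of $w'$.
  Then $x' < x$, and $x'$ occurs after $x$ in $w$.
  The matrix units of $x$ and $x'$ start in the same state, and their paths start at the same vertex.
  There are two cases.

  \begin{itemize}
    \item The vertex is some $k \ne o$.
    Then $x$ and $x'$ are variables of $Z_k$ other than $u$.
    We have $x' \ne d_1$, since $x$ still has to be read at the vertex $k$.
    Apart from $u$ and $d_1$, the variables that start in state $0$ occur in $\zeta_k$ in the order $a, c, a', c', d_2$, and those that start in state $1$ occur in the order $b, b', d_4, d_3$.
    The only possibility is $x = d_4$ and $x' = d_3$.
    But $d_3$ leads to state $0$, and the only other variable that can precede $d_4$ is $d_2$, which stays in state $0$.
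    Hence $d_4$ can no longer be read, a contradiction.

    \item The vertex is $o$.
    Then each of $x$ and $x'$ is either a letter of $\rho$ or the first letter of some $\zeta_k$.
    They correspond to two letters of $\rho$ that have the same state, and the later one is smaller.
    By~\ref{enum:increasing}, the letter $x'$ is the first letter of $\zeta_3$, and the common state is $1$.
    By~\ref{enum:between}, the common prefix of $w$ and $w'$ contains $\zeta_1$ and no letter of $\zeta_2$.
    So the path of $w'$ starts with $\ell_1 \alpha_3$, which is zero in $B$, again a contradiction. \qedhere
  \end{itemize}
\end{proof}

The two theorems locate an obstruction inside every $w_m$.

\begin{corollary}
  For every $m \ge 2$, the algebra $A$ has an obstruction of length at least $m$ and at most $8m+64$.
  \label{crl:lengths}
\end{corollary}
\begin{proof}
  By Theorem~\ref{thm:reducible}, the word $w_m$ has a shortest reducible subsequence $v$.
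  By Lemma~\ref{lem:subsequence}, this is an obstruction.
  If $v$ did not contain some $t_j$ with $1 \le j \le m$, the same lemma would show that $w_m$ remains reducible after deleting $t_j$, contrary to Theorem~\ref{thm:irreducible}.
  Therefore $v$ contains all of $t_1, \dots, t_m$.
\end{proof}

\begin{remark}
  A finite-dimensional example has to be noncommutative modulo its radical.
  Otherwise it satisfies a product of commutators, and Latyshev's positive result~\cite{Latyshev08} applies.
  In this sense, the matrix size $2$ in our construction is optimal.
\end{remark}

A set of multilinear identities is a \emph{Gr\"obner basis} if every reducible word has a factor that is the image of one of their leading words under an isotone substitution.
Every obstruction must occur among these leading words, up to renaming.
Corollary~\ref{crl:lengths} therefore answers Latyshev's question.

\begin{corollary}
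  Over every field, there is a unital algebra of dimension $140$ whose T-ideal has infinitely many obstructions.
  In particular, its multilinear identities have no finite Gr\"obner basis, although in characteristic zero they follow from finitely many identities by Kemer's theorem~\cite{Kemer87}.
\end{corollary}

\end{document}
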